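\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{remark}[subsubsection]{Remark}

\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title{Quadrilaterals with no extra structure\\ and the graphs $D_4$ and $D_5$.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Grossman and Jones proved that an irreducible noncommuting quadrilateral of
II$_1$ factors with Temperley-Lieb sides comes either from $S_3$ or from a GHJ
subfactor of index $6+4\sqrt2$. We give a short proof of the whole theorem,
including the planar algebra, its self-duality, the angles and the intermediate
subfactor lattice. The proof works with two sides $N\subseteq P\subseteq M$ of the
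quadrilateral. One identity between bimodules shows that the graph obtained from
$L^2(M)$ by induction and restriction between $N$ and $P$ is $D_4$ or $D_5$, and
the theorem is deduced from this graph.
\end{abstract}

\section{Introduction}

Let $N\subseteq M$ be an irreducible inclusion of II$_1$ factors of finite index,
with tower $N\subseteq M\subseteq M_1\subseteq\cdots$. An intermediate subfactor $P$
has a Jones projection $e_P\in N'\cap M_1$ and a dual $\bar P=\<M,e_P\>\subseteq M_1$.
Two intermediate subfactors $P$ and $Q$ form a \emph{quadrilateral} if they generate
$M$ and $P\cap Q=N$. They \emph{commute} if $e_P$ and $e_Q$ do, and they
\emph{cocommute} if $\bar P$ and $\bar Q$ commute. In \cite{SW}, Sano and Watatani
measured the failure to commute by a set of angles. When $L^2(P)\ominus L^2(N)$ is
an irreducible $N$--$N$ bimodule there is just one angle $\theta$ to consider, given by
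$$e_Pe_Qe_P=e_N+\cos^2\theta\,(e_P-e_N).$$

In \cite{GJ}, Grossman and Jones classified the noncommuting quadrilaterals with
\emph{no extra structure}, meaning that each of the four sides has Temperley-Lieb
standard invariant. They list the possible bimodule decompositions of $L^2(PQ)$ and
$L^2(M)$ and eliminate all but two. They identify the planar algebra of index
$6+4\sqrt2$ by determining the products and coproducts of ten basis elements and
applying an exchange relation.

In \cite{GI}, Grossman and Izumi obtained the indices, the angle and uniqueness by a
much shorter argument due to Izumi. They need the lower sides to be only
4-supertransitive and the upper sides 3-supertransitive. The idea is to compare the
$P$--$P$ bimodules $\eta$ and $\xi$ coming from $N\subseteq P$ and $P\subseteq M$. Their
analysis uses an isomorphism of $P$ with $Q$ supplied by \cite{IK}, and divides into a
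cocommuting case, where $[M:P]=[P:N]-1$, and a noncocommuting case, where
$[M:P]=[P:N]$. They do not reprove the existence of the GHJ quadrilateral. In
\cite{Gr}, Grossman showed that Temperley-Lieb lower sides of index less than 4 lead to
a pair of orthogonal Jones projections and so to a GHJ subfactor of type $D$. In
\cite{Xu}, Xu found the intermediate subfactors of all GHJ subfactors using braided
induction in conformal field theory. For recent work on cocommuting quadrilaterals
see \cite{BL}.

The purpose of this paper is to prove all of the theorem of \cite{GJ} by one short
argument. The hypotheses below hold whenever there is no extra structure, and are
weaker than those of \cite{GI} quoted above.

\begin{theorem}\label{main}
Let $N\subseteq P,Q\subseteq M$ be a quadrilateral of II$_1$ factors with
$N'\cap M=\mathbb C$ and $[M:N]<\infty$. Assume that $N\subseteq P$ is
4-supertransitive, $P\subseteq M$ is 3-supertransitive and $N\subseteq Q$ is
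2-supertransitive. If $P$ and $Q$ do not commute then a) or b) holds.

a) $[M:N]=6$, and there is an outer action of $S_3$ on $M$ for which $N=M^{S_3}$ and
$P$, $Q$ are the algebras fixed by two transpositions. The angle between $P$ and $Q$
is $\pi/3$ and they cocommute. There are exactly four subfactors strictly between
$N$ and $M$, and none of them contains another.

b) $[M:N]=(2+\sqrt2)^2$, all four sides have index $2+\sqrt2$, and the angle between
$P$ and $Q$ is $\theta=\cos^{-1}(\sqrt2-1)$. The inclusion $N\subseteq M$ has depth 3,
and its principal graph has the matrix
\begin{equation}\label{graph}
\begin{pmatrix}1&2&2&1\\0&1&1&0\end{pmatrix},
\end{equation}
where the columns are the even vertices, beginning with $*$. Its planar algebra is
isomorphic to that of the GHJ subfactor at the trivalent vertex of $D_5$, and also to
that of $M\subseteq M_1$. There are exactly six subfactors
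$P,Q,\tilde P,\tilde Q,R,S$ strictly between $N$ and $M$, and none of them contains
another. The subfactors $\tilde P$ and $\tilde Q$ have index $2+\sqrt2$, make the
angle $\theta$ with each other, and commute with both $P$ and $Q$. Finally
$[M:R]=[S:N]=2$, and $N\subseteq R,S\subseteq M$ is a commuting and cocommuting
quadrilateral.
\end{theorem}

To find the indices we use $Q$ only to know that $L^2(P)\ominus L^2(N)$ occurs more
than once in $L^2(M)$. The first step, that $\xi$ is contained in $\eta^2$, is the
observation of Grossman and Izumi. The new step is the identity (\ref{key}), from
which 3-supertransitivity of $P\subseteq M$ gives $D_4$ or $D_5$ at once. This
determines the indices with no use of $PQ$, of the dual quadrilateral, of
cocommutativity or of an isomorphism between $P$ and $Q$. The graph then does the
remaining work. It gives the principal graph in three lines, and the neighbours of its
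trivalent vertex give $P,Q,\tilde P,\tilde Q$ and their angles by a single count
(Proposition \ref{count}). No skein theory or braiding is needed.

Several other ideas are borrowed. Lemma \ref{unique} is due to Izumi and Kosaki
\cite{IK}, and its use for uniqueness follows \cite{GI}. Detecting intermediate
subfactors by factorising a bimodule is the method of \cite{Xu}. The angle between two
subfactors generated by orthogonal Jones projections is computed as in \cite{GJ} and
\cite{Gr}, and the chain of Section \ref{example} appears in \cite{GJ}. That modules over
Temperley-Lieb categories are described by Coxeter graphs goes back to Ocneanu (see
\cite{Os}). We prove what we need of all this. The results we quote are the general
facts of Section \ref{background}, Jones' restriction on the index, Goldman's theorem, the
Galois correspondence and, in order to recognise the example, Okamoto's formula for
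the principal graph of a GHJ subfactor.

\section{Background.}\label{background}

\subsection{Bimodules.}

See \cite{Bi} and \cite{EK} for this material. All bimodules are bifinite bimodules over
II$_1$ factors. We write $XY$ for the relative tensor product, $X+Y$ for the direct sum,
$\bar X$ for the conjugate and $1$ for a trivial bimodule. Equality of bimodules means
isomorphism. The left dimension $\dim X$ is additive and multiplicative. With
$\<X,Y\>=\dim_{\mathbb C}\mathrm{Hom}(X,Y)$, Frobenius reciprocity reads
$$\<XY,Z\>=\<Y,\bar XZ\>=\<X,Z\bar Y\>.$$

Let $K\subseteq T$ have finite index and put $h={}_TL^2(T)_K$. Then $\dim h=1$ and
$\dim\bar h=[T:K]$. Moreover $\bar hh={}_KL^2(T)_K$, whose endomorphism algebra is
$K'\cap T_1$, and $h\bar h={}_TL^2(T_1)_T$. The principal graph has as vertices the
irreducible summands $X$ of the $(\bar hh)^n$ and $Y$ of the $h(\bar hh)^n$, joined by
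$\<hX,Y\>$ edges, and $*=1$. The bounded vectors of ${}_KL^2(T)_K$ are the elements
of $T$. Bounded vectors are dense in every bimodule and are preserved by intertwiners.

\subsection{Supertransitivity.}\label{super}

The inclusion $K\subseteq T$ is \emph{$k$-supertransitive} if $K'\cap T_{k-1}$ is
generated by $1$ and the Jones projections, and \emph{supertransitive} if this holds for
every $k$, that is, if the principal graph is $A_n$ with $n\leq\infty$. These properties
pass to the dual inclusion. For $K\neq T$ the first few of them say the following.

\begin{itemize}
\item[$k=2$:] $\bar hh=1+V$ and $h\bar h=1+\eta$, with $V$ and $\eta$ irreducible and
nontrivial.
\item[$k=3$:] In addition $hV=h+y$, with $y$ irreducible or zero.
\item[$k=4$:] In addition $\eta^2=1+\eta+\zeta$, with $\zeta$ irreducible or zero. (If the
index is 2 this is replaced by $\eta^2=1$.)
\end{itemize}

In index $4\cos^2\pi/n$ the principal graph is a Coxeter graph with Coxeter number $n$
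\cite{GHJ}. Every vertex of $D_4$ or $D_5$ is within distance 2 of the trivalent one. So a
3-supertransitive inclusion of index $3$ or $2+\sqrt2$ has principal graph $A_5$ or $A_7$
respectively. For $A_7$ the even vertices $V_0=1,V_1,V_2,V_3$ are self-conjugate, have
dimensions $1,1+\sqrt2,1+\sqrt2,1$, and satisfy
\begin{equation}\label{fusion}
V_1^2=V_2^2=1+V_1+V_2,\qquad V_2V_1=V_1+V_2+V_3,\qquad V_3^2=1.
\end{equation}

\subsection{Q-systems and planar algebras.}

The multiplication and unit of $T$ extend to $K$--$K$ intertwiners
$L^2(T)L^2(T)\to L^2(T)$ and $1\to L^2(T)$. The bimodule $L^2(T)$ with these two maps is
the \emph{Q-system} of $K\subseteq T$. Our categories of bimodules are full and closed
under sums, summands, conjugates and tensor products, and \emph{equivalence} means
unitary tensor equivalence. We use two standard facts.

\medskip
(A) (\cite{Lo}, \cite{Ma}, \cite{Mu}) Let $K\subseteq T$ be irreducible of finite index.
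An equivalence from a category of $K$--$K$ bimodules containing $L^2(T)$ onto a category
of $K^\circ$--$K^\circ$ bimodules takes the Q-system of $K\subseteq T$ to that of some
irreducible finite index extension $K^\circ\subseteq T^\circ$. Two inclusions whose
Q-systems correspond in this way have isomorphic planar algebras. (The planar algebra
consists of the spaces $\mathrm{Hom}(1,L^2(T)^n)$, on which tangles act through the
multiplication, the unit and their adjoints.)

\medskip
(B) (\cite{Bi}, \cite{J2}) If $K\subseteq T$ is supertransitive, the intertwiners between
alternating products of $h$ and $\bar h$ are the linear combinations of Temperley-Lieb
diagrams with loop value $[T:K]^{1/2}$, modulo those of norm zero. This description
depends only on the index and is unchanged when the shading is reversed. So two
supertransitive inclusions of the same index generate equivalent 2-categories of
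bimodules, by an equivalence that matches $h$, the cups and the caps. Also the $T$--$T$
bimodules generated by $h\bar h$ are equivalent to the $K$--$K$ bimodules generated by
$\bar hh$, with $h\bar h$ going to $\bar hh$.

\section{Generalities.}

\subsection{Extensions with two summands.}

The next lemma is the result of \cite{IK} mentioned in the introduction. It is not
needed for the indices or the principal graph.

\begin{lemma}\label{unique}
Let $K\subseteq T$ and $K\subseteq T^\circ$ be inclusions of II$_1$ factors of finite index
greater than 2. Suppose that $L^2(T)=L^2(T^\circ)=1+V$ as $K$--$K$ bimodules, where $V$ is
irreducible and $\<V^2,V\>\leq1$. Then there is a $*$-isomorphism $T\to T^\circ$ which is
the identity on $K$.
\end{lemma}

\begin{proof}
Write $T=K\oplus X$ with $X=\ker E_K$, and use the bimodule isomorphism to write
$T^\circ=K\oplus X$ as well. For $x,y\in X$ let $g(x,y)\in K$ and $t(x,y)\in X$ be the
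components of the product in $T$, and define $g^\circ,t^\circ$ from $T^\circ$. These are
intertwiners $V^2\to1$ and $V^2\to V$. The maps $g$ and $g^\circ$ are nonzero and
proportional, so after rescaling the identification we have $g^\circ=g$. The $X$-component
of associativity is
$$g(x,y)z-xg(y,z)=t(x,t(y,z))-t(t(x,y),z),$$
and the same equation holds with $t^\circ$ in place of $t$.

The left side is not identically zero. Indeed let $\{1\}\cup\{\lambda_i\}$ be an orthogonal
Pimsner-Popa basis of $T$ over $K$ \cite{PP}, so that $\sum\lambda_i\lambda_i^*=[T:K]-1$.
Putting $x=\lambda_i$, $y=\lambda_i^*$ and summing over $i$ gives $([T:K]-2)z$. Hence
$t\neq0$, so $t^\circ=\mu t$ for a scalar $\mu$, and the two equations give $\mu^2=1$.
Changing the sign of the identification on $X$ if necessary, we obtain an algebra
isomorphism $\pi:T\to T^\circ$ fixing $K$.

The algebra automorphism $x\mapsto\pi^{-1}(\pi(x^*)^*)$ of $T$ fixes $K$, preserves $X$ and
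is $L^2$-bounded, so it is a nonzero scalar $\nu$ on $X$. Since $t\neq0$ we have
$\nu^2=\nu$. Thus $\nu=1$ and $\pi$ preserves adjoints.
\end{proof}

\section{Restrictions on a chain of subfactors.}

\subsection{The Coxeter graph.}

\begin{definition}
A chain $N\subsetneq P\subsetneq M$ of II$_1$ factors with $N'\cap M=\mathbb C$ and
$[M:N]<\infty$ will be called {\rm branched} if $N\subseteq P$ is 4-supertransitive,
$P\subseteq M$ is 3-supertransitive, and the $N$--$N$ bimodule $V_1=L^2(P)\ominus L^2(N)$
has multiplicity at least 2 in $L^2(M)$.
\end{definition}

\begin{lemma}\label{reduce}
If $P$ and $Q$ are as in Theorem \ref{main} and do not commute, then
$N\subseteq P\subseteq M$ is branched and $L^2(Q)=1+V_1$.
\end{lemma}

\begin{proof}
Clearly $P$ and $Q$ differ from $N$ and $M$. In $N'\cap M_1$ the projection $e_N$ is central,
while $e_P-e_N$ and $e_Q-e_N$ are minimal projections which do not commute. They are
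therefore distinct and equivalent.
\end{proof}

NOTATION: for a branched chain we put $\alpha=[P:N]$ and
$$f={}_PL^2(P)_N,\qquad a={}_ML^2(M)_P,\qquad b=af={}_ML^2(M)_N.$$
These three bimodules are irreducible, and $\bar ff=1+V_1$. Two irreducible nontrivial
$P$--$P$ bimodules $\eta$ and $\xi$ are defined by $f\bar f=1+\eta$ and $\bar aa=1+\xi$.

\begin{theorem}\label{coxeter}
For a branched chain, $\eta^2=1+\eta+\xi$. There are distinct irreducible $M$--$P$ bimodules
$a,a',c$ and an $M$--$N$ bimodule $d$, not containing $b$, with
$$b\bar f=a+a'+c,\qquad af=a'f=b,\qquad cf=b+d,$$
and one of the following holds.

{\rm Type $D_4$:} $d=0$, $[P:N]=3$ and $[M:P]=2$.

{\rm Type $D_5$:} $d$ is irreducible, $d\bar f=c$ and $[P:N]=[M:P]=2+\sqrt2$.
\end{theorem}

In other words, tensoring on the right by $f$ and $\bar f$ has one of the graphs
$$\begin{array}{ccccc} &&a'&&\\ &&|&&\\ a&-&b&-&c\end{array}
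\qquad\qquad
\begin{array}{ccccccc} &&a'&&&&\\ &&|&&&&\\ a&-&b&-&c&-&d\,.\end{array}$$

\begin{proof}
Since $1=\<b,b\>=\<\bar aa,f\bar f\>$ we have $\xi\neq\eta$. So if $m\geq2$ is the
multiplicity of $V_1$ in $L^2(M)=\bar bb$, then
$$1+m=\<\bar bb,\bar ff\>=\<b\bar f,b\bar f\>=\<\bar aa,(f\bar f)^2\>
=\<1+\xi,1+2\eta+\eta^2\>=2+\<\xi,\eta^2\>.$$
By 4-supertransitivity of $N\subseteq P$ this forces $\eta^2=1+\eta+\xi$ and
$\<b\bar f,b\bar f\>=3$. Hence $b\bar f=a+a\eta$ is a sum $a+a'+c$ of three distinct
irreducibles, and $b\bar ff=3b+d$ where $d$ does not contain $b$.

Now compute $a(f\bar f)^2$ in two ways:
$$a(1+\eta)^2=2a+3a\eta+a\xi,\qquad (3b+d)\bar f=3a+3a\eta+d\bar f.$$
Comparing them gives
\begin{equation}\label{key}
a\xi=a+d\bar f.
\end{equation}
By 3-supertransitivity of $P\subseteq M$, the bimodule $d\bar f$ is irreducible or zero, and
hence so is $d$. We have $a'f+cf=2b+d$, and both $a'f$ and $cf$ contain $b$ by reciprocity.
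So we may choose the labels so that $a'f=b$ and $cf=b+d$. In particular $\dim d=\alpha-3$
and $\dim c=\alpha-2$.

If $d=0$ then $\alpha=3$. If not, $d\bar f$ contains $c$ by reciprocity and so equals $c$.
Then $\alpha(\alpha-3)=\alpha-2$, which gives $\alpha=2+\sqrt2$. In both cases
$[M:P]=\dim(1+\xi)=\dim\eta^2-\dim\eta=(\alpha-1)(\alpha-2)$.
\end{proof}

\subsection{The principal graph.}

In both types $b\bar ff=3b+d$, that is, $bV_1=2b+d$. In type $D_5$ the inclusions
$N\subseteq P$ and $P\subseteq M$ have principal graph $A_7$ by \ref{super}. We then write
$V_0,\dots,V_3$ for the $N$--$N$ bimodules coming from $N\subseteq P$. The second
equivalence in (B) takes $\eta$ to $V_1$, and therefore takes $\xi$ to $V_2$. In particular
\begin{equation}\label{xi}
\xi^2=1+\eta+\xi\qquad\mbox{in type $D_5$.}
\end{equation}

\begin{proposition}\label{principal}
In type $D_5$ we have $bV_2=2b+d$ and $L^2(M)=1+2V_1+2V_2+V_3$. The principal graph of
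$N\subseteq M$ is given by (\ref{graph}) and has depth 3.
\end{proposition}

\begin{proof}
From $d\bar ff=cf=b+d$ we get $dV_1=b$, so $(2b+d)V_1=5b+2d$. The rules (\ref{fusion}) for
$V_1^2$ and $V_2V_1$ now give in turn
$$bV_0=b,\qquad bV_1=2b+d,\qquad bV_2=2b+d,\qquad bV_3=b.$$
Since $\xi$ is contained in $(f\bar f)^2$, the bimodule $\bar bb=\bar f(1+\xi)f$ and all its
powers are sums of the $V_i$. So the displayed equations describe the whole principal
graph, with odd vertices $b$ and $d$, and the multiplicity of $V_i$ in $L^2(M)$ is
$\<bV_i,b\>$.
\end{proof}

\subsection{Counting intermediate subfactors.}

\begin{proposition}\label{count}
Given a branched chain, let $V=V_1$ in type $D_4$, and let $V$ be either $V_1$ or $V_2$ in
type $D_5$. The number of intermediate subfactors $F$ with $L^2(F)=1+V$ is three in type
$D_4$ and two in type $D_5$. Any two of them make the angle $\cos^{-1}\frac1{\alpha-1}$.
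\end{proposition}

\begin{proof}
First choose an extension $N\subseteq T$ with $L^2(T)=1+V$, not necessarily inside $M$. For
$V_1$ take $T=P$. For $V_2$ apply (A) to $P\subseteq M$ and the equivalence taking $\xi$ to
$V_2$. In each case $[T:N]=\alpha$, $\<V^2,V\>=1$ and $bV=2b+d$. Let
$L\subseteq N\subseteq T=\<N,p\>$ be a downward basic construction \cite{J1}. The Jones
projection $p$ commutes with $L$ and $E_N(p)=\tau$, where $\tau=1/\alpha$. Put
$k={}_NL^2(N)_L$, so that $k\bar k=1+V$ and
$$bk\bar k=3b+d.$$
Thus $bk={}_ML^2(M)_L$ has $\<bk,bk\>=3$, which means that $L'\cap M\cong\mathbb C^3$. Let
$q_1,q_2,q_3$ be its minimal projections and $x_j=L^2(M)q_j$ the three inequivalent
summands of $bk$. By reciprocity each $x_j\bar k$ contains $b$ once. So $x_j\bar k=b$ for
three values of $j$ in type $D_4$ and for exactly two in type $D_5$. Call these values
\emph{good}. As $\dim(x_j\bar k)=\alpha\,tr(q_j)$, we have $tr(q_j)\geq\tau$, with equality
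just for good $j$. Hence the projections of trace $\tau$ in $L'\cap M$ are the $q_j$ with
$j$ good.

Let $j$ be good. Being the basic construction, $T$ acts on the right of
$\bar k={}_LL^2(N)_N$. This action commutes with $L$, extends that of $N$, and represents
$p$ by the projection onto $L^2(L)$. So the right action of $N$ on $x_j\bar k=L^2(M)$
extends to a right action of $T$ commuting with the left action of $M$. Such an action is
right multiplication through a unital normal embedding $\pi_j:T\to M$ fixing $N$. As
$M$--$L$ bimodules $L^2(M)\pi_j(p)=x_j\otimes_LL^2(L)=x_j$, so $\pi_j(p)=q_j$. Thus
$F_j=\pi_j(T)$ is generated by $N$ and $q_j$, and $L^2(F_j)=1+V$.

Conversely let $F$ be an intermediate subfactor with $L^2(F)=1+V$. By Lemma \ref{unique}
there is an isomorphism $T\to F$ fixing $N$. It sends $p$ to a projection of trace $\tau$
in $L'\cap M$, so $F$ is one of the $F_j$.

Finally let $i\neq j$ be good, and put $u_j=q_j-\tau\in L^2(F_j)\ominus L^2(N)$. The algebra
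$L'\cap T$ has dimension $\<k\bar k,k\bar k\>=2$, so $L'\cap F_i$ is spanned by $1$ and
$u_i$. Hence $E_{F_i}(u_j)$ is a multiple of $u_i$. Since $q_iq_j=0$, the multiple is
$$\frac{tr(u_iu_j)}{tr(u_i^2)}=\frac{-\tau^2}{\tau(1-\tau)}=-\frac1{\alpha-1}.$$
By symmetry $e_{F_i}e_{F_j}u_i=(\alpha-1)^{-2}u_i$. This gives the angle, and it shows that
$F_i\neq F_j$ because $\alpha>2$.
\end{proof}

\begin{corollary}\label{casea}
In the situation of Lemma \ref{reduce}, if the chain has type $D_4$ then case a) of Theorem
\ref{main} holds.
\end{corollary}

\begin{proof}
We have $[M:N]=6$ and $[M:P]=[M:Q]=2$, and the angle is $\pi/3$ by Proposition \ref{count}.
By Goldman's theorem \cite{Go}, $P$ and $Q$ are the fixed point algebras of two distinct
automorphisms of $M$ of period 2. The group $G$ they generate has fixed point algebra
$P\cap Q=N$, so its action is outer by irreducibility. It is finite because its elements
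give inequivalent summands of $b\bar b$. Therefore $|G|=[M:N]=6$, and a group of order 6
with two involutions is $S_3$. By the Galois correspondence \cite{NT} the subfactors
strictly between $N$ and $M$ come from the four proper nontrivial subgroups. The dual
quadrilateral consists of the crossed products, inside $M\rtimes S_3$, by two subgroups with
trivial intersection, so it commutes.
\end{proof}

\section{The example of index $6+4\sqrt2$.}\label{example}

\subsection{GHJ subfactors.}

We recall the construction of \cite{GHJ}. Let $\Gamma$ be a Coxeter graph of type $A$, $D$ or
$E$ with Coxeter number $\ell$ and adjacency matrix $\Delta$. Take finite dimensional
C$^*$-algebras $B_0\subseteq B_1$ with inclusion graph $\Gamma$. Let $B_{i+1}=\<B_i,e_i\>$ be
the tower for the Markov trace, and $B_\infty$ the II$_1$ factor it generates. If $r$ is a
minimal projection of $B_0$ belonging to the vertex $v$, the \emph{GHJ subfactor at $v$} is
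$$r\{e_1,e_2,\dots\}''\subseteq rB_\infty r.$$
It is irreducible and of finite index. Okamoto's description of its principal graph
(\cite{Ok}, see also \cite{EK}) may be put as follows. Define $U_0=1$, $U_1=\Delta$ and
$U_{n+1}=\Delta U_n-U_{n-1}$. Join each even $n$ with $0\leq n\leq\ell-2$ to each vertex $w$
of $\Gamma$ by as many edges as the coefficient of $w$ in $U_nv$. The principal graph is
the connected component of $*=0$.

\subsection{The chain for $D_5$.}

\begin{proposition}\label{ghj}
The GHJ subfactor $N\subseteq M$ at the trivalent vertex of $D_5$ has an intermediate
subfactor $P$ such that $N\subseteq P\subseteq M$ is branched of type $D_5$.
\end{proposition}

\begin{proof}
Label $D_5$ as in the picture after Theorem \ref{coxeter}, and let $r$ be a minimal
projection of $B_0$ belonging to $a$. Put
$$N=r\{e_2,e_3,\dots\}'',\qquad P=r\{e_1,e_2,\dots\}'',\qquad M=rB_\infty r.$$
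Then $N\subseteq P$ is the Jones subfactor with principal graph $A_7$, and $P\subseteq M$ is
the GHJ subfactor at $a$. Since $a$ is univalent, $r$ is also a minimal projection of $B_1$,
belonging to $b$. So $N\subseteq M$ is the GHJ subfactor at $b$, built from
$B_1\subseteq B_2$. The recursion gives
$$\begin{array}{c|cccc}
n&0&2&4&6\\ \hline
U_na&a&a'+c&a+c&a'\\
U_nb&b&2b+d&2b+d&b
\end{array}$$
By the first row the principal graph of $P\subseteq M$ is the path $0,a,4,c,2,a',6$, so
$P\subseteq M$ is supertransitive. By the second row the $N$--$N$ bimodules $0,2,4,6$ have
multiplicities $1,2,2,1$ in $L^2(M)$. The vertex $6$ has the same neighbours as $*$, so it
has dimension 1. As $L^2(P)\ominus L^2(N)$ is irreducible of dimension $1+\sqrt2$, it is one
of the bimodules of multiplicity 2.
\end{proof}

\section{Uniqueness.}

\subsection{The planar algebra and its dual.}

\begin{theorem}\label{planar}
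If $N\subseteq P\subseteq M$ and $N^\circ\subseteq P^\circ\subseteq M^\circ$ are branched
chains of type $D_5$, then $N\subseteq M$ and $N^\circ\subseteq M^\circ$ have isomorphic
planar algebras.
\end{theorem}

\begin{proof}
Let $\Phi$ be the equivalence given by (B) for $N\subseteq P$ and $N^\circ\subseteq P^\circ$.
It takes $f$ to $f^\circ$, and it takes $\xi$ to $\xi^\circ$ because $\eta^2=1+\eta+\xi$. Let
$A=1+\xi$ be the Q-system of $P\subseteq M$. By (A), $\Phi(A)$ is the Q-system of an
extension of $P^\circ$ with bimodule $1+\xi^\circ$. By (\ref{xi}) and Lemma \ref{unique}
this extension is isomorphic over $P^\circ$ to $M^\circ$.

The Q-system of $N\subseteq M$ is the restriction $\bar fAf$ of $A$ to $N$. Its
multiplication is the map $f\bar f=L^2(P)\otimes_NL^2(P)\to L^2(P)$, applied in the middle
of $\bar fAf\bar fAf$ and followed by the multiplication of $A$. Its unit is the inclusion
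$L^2(N)\to\bar ff$ followed by the unit of $A$. The two maps involving $f$ are a cap and a
cup, up to scalars depending only on $\alpha$, so $\Phi$ preserves them. Hence $\Phi$ takes
the Q-system of $N\subseteq M$ to that of $N^\circ\subseteq M^\circ$, and (A) applies.
\end{proof}

\begin{lemma}\label{dual}
If $N\subseteq P\subseteq M$ is branched of type $D_5$, so is
$M\subseteq\bar P\subseteq M_1$.
\end{lemma}

\begin{proof}
The inclusion $M\subseteq M_1$ is irreducible. The inclusion $M\subseteq\bar P$ is dual to
$P\subseteq M$, and reducing $\bar P\subseteq M_1$ by $e_P\in\bar P$ gives the dual of
$N\subseteq P$. So both are supertransitive of index $2+\sqrt2$. As $M$--$M$ bimodules,
$L^2(M_1)=b\bar b=a(1+\eta)\bar a$ and $L^2(\bar P)=a\bar a$. By (\ref{xi}),
$$\<b\bar b,a\bar a\>=\<1+\eta,(1+\xi)^2\>=2+\<\eta,\xi^2\>=3.$$
So $L^2(\bar P)\ominus L^2(M)$ has multiplicity 2 in $L^2(M_1)$.
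\end{proof}

\subsection{The lattice and the end of the proof.}

Fix a branched chain of type $D_5$. By Proposition \ref{count} there are exactly two
intermediate subfactors $P,Q$ with bimodule $1+V_1$, and exactly two $\tilde P,\tilde Q$
with bimodule $1+V_2$. All four have index $2+\sqrt2$ over $N$ and in $M$, and the angle
within each pair is $\cos^{-1}(\sqrt2-1)$. Since $V_1\neq V_2$, the product of a Jones
projection from one pair with one from the other is $e_N$. So $P$ and $Q$ commute with
$\tilde P$ and $\tilde Q$.

\begin{proposition}\label{lattice}
There are exactly two more subfactors $R$ and $S$ strictly between $N$ and $M$. They satisfy
$[M:R]=[S:N]=2$ and form a commuting and cocommuting quadrilateral with $N$ and $M$. None
of $P,Q,\tilde P,\tilde Q,R,S$ contains another.
\end{proposition}

\begin{proof}
Recall that $L^2(M)=1+2V_1+2V_2+V_3$. Let $S$ be the set of elements of $M$ lying in the
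summand $1+V_3$. The bimodules $1$ and $V_3$ occur only once, $\bar V_3=V_3$ and $V_3^2=1$.
So $S$ is a $*$-subalgebra. It is closed in $M$ for $\|\cdot\|_2$, and so is an
intermediate subfactor. By dimensions it is the only one with $[S:N]=2$, and $e_S$ is
central in $N'\cap M_1$.

The map $F\mapsto\bar F$ is a bijection onto the intermediate subfactors of
$M\subseteq M_1$, and $[\bar F:M]=[M:F]$. By Lemma \ref{dual} the previous paragraph applies
to $M\subseteq M_1$. So there is exactly one intermediate subfactor $R$ with $[M:R]=2$, and
$e_{\bar R}$ is central in $M'\cap M_2$. Thus $R$ and $S$ commute and cocommute.

Now let $N\subsetneq F\subsetneq M$. Then $[F:N]\leq[M:N]/2=3+2\sqrt2$, so the
decomposition of $L^2(M)$ leaves only the values
$$[F:N]=2,\quad 2+\sqrt2,\quad 3+\sqrt2,\quad 3+2\sqrt2.$$
The first gives $S$, the second gives $P,Q,\tilde P,\tilde Q$, and the last gives $R$. In
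the third case $L^2(F)$ contains $V_3$, so $S\subseteq F$ with index $(3+\sqrt2)/2$. This is
impossible, since by \cite{J1} the only indices below 3 are $1$, $2$ and $(3+\sqrt5)/2$. For
the same reason there is no proper inclusion among the six subfactors, as its index would
be $(2+\sqrt2)/2$ or $(3+2\sqrt2)/2$. In particular $R\cap S=N$, and $R$ and $S$ generate $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{reduce} the chain $N\subseteq P\subseteq M$ is branched and $L^2(Q)=1+V_1$. By
Theorem \ref{coxeter} it has type $D_4$ or $D_5$. Type $D_4$ gives a) by Corollary
\ref{casea}. In type $D_5$ the given $Q$ is the subfactor so named at the start of this
subsection, where the indices, angles and commutation relations were found. The principal
graph and depth are given by Proposition \ref{principal}, and the lattice by Proposition
\ref{lattice}. By Theorem \ref{planar}, applied with the chains of Proposition \ref{ghj} and
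Lemma \ref{dual}, the planar algebra is that of the GHJ subfactor and that of
$M\subseteq M_1$. This is b).
\end{proof}

\begin{remark}
{\rm Case b) does occur with no extra structure. In the example of Proposition \ref{ghj},
the four subfactors with bimodule $1+V_1$ or $1+V_2$ are 3-supertransitive over $N$ by
(\ref{fusion}), so these inclusions have principal graph $A_7$. By Lemma \ref{dual} the same
is true of their inclusions in $M$.}
\end{remark}

\end{document}
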